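\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A sharp quantitative form of generic stability for Keisler measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\err}{\mathrm{err}}

\begin{document}
\maketitle

\begin{abstract}
Hrushovski, Pillay and Simon proved that in an $NIP$ theory an invariant Keisler measure which commutes with itself is a frequency interpretation measure. We extend this to an inequality which assumes neither $NIP$ nor commutation. It relates the sampling error of a formula, the asymmetry of the measure, and the probability that a sample is shattered, and it is optimal for all values of these parameters. For a formula of VC dimension $d$ and a measure which commutes with itself up to $\delta$, we also bound the expected error of a sample of size $n$ by $\sqrt{d\delta}+O(\sqrt{d/n})$. Both terms are sharp.
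\end{abstract}

\section{Introduction and preliminaries}

Suppose $T$ has $NIP$ and $\mu$ is a global $A$-invariant Keisler measure. Theorem 3.2 of Hrushovski, Pillay and Simon \cite{HPS} says that the following are equivalent:
\begin{itemize}
\item[(i)] $\mu$ is definable and finitely satisfiable in a small model;
\item[(ii)] $\mu^{(\omega)}|A$ is totally indiscernible;
\item[(iii)] $\mu$ is a frequency interpretation measure ($fim$): with high probability, the frequencies in a long Morley sample approximate $\mu$ uniformly on any given definable family;
\item[(iv)] $\mu$ commutes with every $A$-invariant measure;
\item[(v)] $\mu$ commutes with itself;
\item[(vi)] a form of finite satisfiability for Borel sets over $A$.
\end{itemize}
Such measures are called generically stable. The heart of the theorem is that the symmetry conditions (ii) and (v) imply (iii).

Without $NIP$ the equivalence fails \cite{CG1,CGH1}. Khanaki \cite{Khanaki} recovered parts of it for ``dependent'' measures, a notion related to Talagrand's criterion for Glivenko--Cantelli classes \cite{Talagrand}. Conant, Gannon and Hanson \cite{CGH2,CGH3} proved that, for Borel definable measures in any theory, $fim$ is equivalent to self-averaging, and to definability together with generic stability of the associated type in the randomization. They also characterized it by an order property. These results say when the sampling error vanishes. Our aim is to determine how large it can be.

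Let $T$ be arbitrary, $\mu$ Borel definable, and $\phi(x,y)$ any formula. We consider three quantities. The {\em discrepancy} $e$ is the limiting value of the largest difference between the frequencies of an instance of $\phi$ in the two halves of a long Morley sample. The {\em asymmetry} $\alpha$ is the mass of the part of $\mu^{(\omega)}$ which is singular with respect to an exchange of two neighbouring variables. Finally $\sh_k$ is the probability that $\phi$ shatters a sample of size $k$. The main result, Theorem 3.1, is that if $e>0$ then
\[
\sh_k\ \geq\ e^k\,\kappa_k(\alpha/e^2)\qquad\text{for all }k,
\]
where $\kappa_k$ is the Lov\'asz--Simonovits clique density function. For each $e$ and each $\alpha\leq e^2$, a single example gives equality for all $k$. In particular a formula of VC dimension $d$ satisfies
\[
e\leq\sqrt{d\alpha},
\]
and the constant $1$ is best possible. When $\alpha=0$ this last statement is essentially Lemma 3.4 of \cite{HPS}, and the general inequality is a version of Talagrand's criterion for Morley sequences. The argument in \cite{HPS} permutes the whole sample. We instead permute only small sets of pairwise commuting points, and find these sets by extremal graph theory.

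Section 2 contains lemmas on indiscernible measures, and section 3 the main inequality. In section 4 we prove a bound for each sample size, with the optimal rate. In section 5 we deduce approximate forms of (i), (iii), (iv) and (vi). These last two sections need the Morley powers of $\mu$ to associate, which is automatic if $T$ has $NIP$ or $\mu$ is definable.

\vspace{2mm}
Notation is as in \cite{HPS}. The theory $T$ is complete, $\bar M$ is a monster model, and $A$ is a small set. We do not assume $NIP$. A Keisler measure is viewed as a regular Borel probability measure on a type space, and formulas are identified with their indicator functions. {\em Measurable} refers to the $\sigma$-algebra generated by formulas. So a measurable set involves only countably many formulas, and every Borel set agrees with a measurable set up to a null set. We freely use two consequences of regularity: an inequality between measures which holds on formulas holds on Borel sets, and the image of a regular measure under restriction to a subtuple is regular. We write $Fr(X;\bar a)$ for the proportion of entries of $\bar a$ lying in $X$.

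Throughout, $\mu_x$ is a global measure which is Borel definable over $A$. That is, $\mu(\phi(x,b))$ is a Borel function of $tp(b/A)$ for each formula $\phi(x,y)$ over $A$. The Morley product is $(\mu\otimes\lambda)(\phi)=\int\mu(\phi(x,b))\,d\lambda(b)$. We put $\mu^{(n+1)}=\mu_{x_{n+1}}\otimes\mu^{(n)}_{x_1,\dots,x_n}$, and $\mu^{(\omega)}$ is the union.

\begin{Definition}
$\mu$ is {\em associative} if each $\mu^{(m)}$ is Borel definable over $A$ and $\mu^{(m+n)}=\mu^{(m)}\otimes\mu^{(n)}$ for all $m,n$.
\end{Definition}

This holds if $\mu$ is definable \cite[Proposition 2.6]{CG1}, and if $T$ and $A$ are countable \cite[Section 2]{CGH1}. If $T$ has $NIP$, it holds for every $A$-invariant measure \cite{HP,CG2}.

For measures $\nu,\nu'$ in the same variables over the same set, let
\[
\sing(\nu,\nu')=\inf_{K\geq1}\ \sup_{\psi}\ \big(\nu(\psi)-K\nu'(\psi)\big),
\]
where $\psi$ ranges over formulas. By the Lebesgue decomposition, this is the largest $\nu$-measure of a measurable $\nu'$-null set. Off a null set attaining this maximum, $\nu$ is absolutely continuous with respect to $\nu'$. Taking $K=1$ shows that $\sing(\nu,\nu')$ is at most the total variation distance $\sup_\psi|\nu(\psi)-\nu'(\psi)|$.

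A measure $P$ over $A$ in variables $(x_i)_{i<\omega}$ is {\em indiscernible} if it is invariant under order preserving changes of indices. We then also write $P$ for its stretching to any linear order.

\begin{Definition}
(i) Let $P$ be indiscernible, indexed by $\mathbb Z$, and let $\sigma$ exchange $x_0$ and $x_1$. The {\em asymmetry} of $P$ is $\alpha(P)=\sing(P,P^\sigma)$. We put $\alpha(\mu)=\alpha(\mu^{(\omega)}|A)$.
\newline
(ii) $\alpha^*(\mu)=\sing(\mu_y\otimes\mu_x,\ \mu_x\otimes\mu_y)$, computed over $\bar M$.
\end{Definition}

Since formulas have finitely many variables, $\alpha(P)$ can be computed from any linear order and any two neighbours with infinitely many indices on each side. Condition (ii) above gives $\alpha(\mu)=0$, and (v) gives $\alpha^*(\mu)=0$. We will see that $\alpha(\mu)\leq\alpha^*(\mu)$ for associative $\mu$. So in that case both are at most $\delta$ if $\mu$ commutes with itself up to $\delta$ in total variation.

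For $0<t\leq1$ take the probability vector $w$ with $w_1=\dots=w_s\geq w_{s+1}\geq0$ and $\sum w_i^2=t$. It is unique up to zero entries. Let $\kappa_k(t)$ be the probability that $k$ independent draws from $w$ are distinct. Put $\kappa_k(0)=1$, and $\kappa_k(t)=\kappa_k(1)$ for $t>1$. Then $\kappa_k$ is continuous and $\kappa_1=1$. For $k\geq2$ we have $\kappa_k(t)>0$ if and only if $t<1/(k-1)$.

In a graph, a {\em non-edge} will mean an ordered pair of vertices which are equal or non-adjacent. The next fact is Reiher's clique density theorem \cite{Reiher}. Its last sentence is Tur\'an's theorem.

\begin{Fact}
A graph with $m$ vertices and at most $tm^2$ non-edges has at least $\kappa_k(t)m^k$ ordered $k$-cliques. In particular, if it has no clique of size $d+1$, it has at least $m^2/d$ non-edges.
\end{Fact}

We also use the classical bounds for VC classes \cite{Dudley,DL}.

\begin{Fact}
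Let $\mathcal F$ be a family of measurable sets of VC dimension at most $d$, where $d\geq1$, in a probability space $(X,\nu)$. Then $\mathcal F$ is totally bounded in $L^1(\nu)$. If $\mathcal F$ is countable and $p_1,\dots,p_n$ are independent with law $\nu$, then $\E\sup_{F\in\mathcal F}|Fr(F;\bar p)-\nu(F)|\leq C_0\sqrt{d/n}$, where $C_0$ is an absolute constant.
\end{Fact}

\section{Indiscernible measures and discrepancy}

Call an indiscernible measure {\em dissociated} if any formula in $x_1,\dots,x_m$ is independent of any formula in $x_{m+1},\dots,x_n$.

\begin{Lemma}
The restriction of $\mu^{(\omega)}$ to any small set containing $A$ is indiscernible and dissociated.
\end{Lemma}
\begin{proof}
Use induction on the number of variables. Integrating out the last variable turns a formula into a Borel function of the other variables occurring in it. By regularity, the induction hypothesis for formulas applies to such functions too.
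\end{proof}

The next lemma rests on the stability of the inner product, as in \cite{KM,Hr}. Averaging arguments of this kind are standard for contractable arrays \cite{Kallenberg}.

Let $\lambda$ be a measure in variables $(x_i)_{i\in I}$ and possibly others. Let $U_1,\dots,U_r\subseteq I$ be disjoint sets, each ordered like $\Q$. Assume that $\lambda$ is invariant under order preserving changes of indices within each $U_p$, all other variables being fixed. A {\em copy} of a finite set $J\subseteq\bigcup U_p$ is a subset of $\bigcup U_p$ meeting each $U_p$ in as many points as $J$ does. Write $D(J)$ for a bounded measurable function of $x_J$ and of the variables not indexed in $\bigcup U_p$.

\begin{Lemma}
(i) If $J\cap J'=\emptyset$, then $\E[D(J)D'(J')]$ is unchanged when $J,J'$ are replaced by any disjoint copies.
\newline
(ii) If $J_1,J_2,\dots$ are pairwise disjoint copies of $J$, then $\frac1n\sum_{m\leq n}D(J_m)$ converges in $L^2$. The limit $\bar D$ does not depend on the choice of copies, and $\E[D(J_1)D(J_2)]=\E[\bar D^2]$.
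\end{Lemma}
\begin{proof}
(i) It suffices to exchange two neighbours in $(J\cup J')\cap U_p$, one from $J$ and one from $J'$. Let these two indices vary in a small interval, giving functions $D_i$ and $D'_j$. Then $\E[D_iD'_j]$ has one value $c$ for $i<j$ and one value $c'$ for $i>j$. Choose $i_1<j_1<i_2<j_2<\cdots$ such that $D_{i_m}$ and $D'_{j_n}$ converge weakly in $L^2$. Both iterated limits of $\E[D_{i_m}D'_{j_n}]$ equal the inner product of the weak limits. So $c=c'$.

(ii) By (i), $\E[D(J')D(J'')]$ has the same value $c$ for all disjoint copies $J',J''$. Take two families of $n$ and $n'$ copies, all pairwise disjoint. The squared distance between their averages is $(\E[D^2]-c)(1/n+1/n')$. Any two finite families can be compared with a large third family disjoint from both. This gives convergence and uniqueness of the limit. The squared norm of the average tends to $c$.
\end{proof}

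By (i), under a dissociated measure any two disjoint sets of variables are independent, however they interleave.

\begin{Definition}
Let $P$ be indiscernible and dissociated over $A$, and $\phi(x,y)$ a formula over $A$. Put
\[
\Delta^\phi_n=\max_b\big(Fr(\phi(x,b);x_1,\dots,x_n)-Fr(\phi(x,b);x_{n+1},\dots,x_{2n})\big),
\]
a definable function of $x_1,\dots,x_{2n}$ with finitely many values. Let $e^+(\phi)=\inf_n\E\Delta_n^\phi$ and $\disc(\phi)=\max(e^+(\phi),e^+(\neg\phi))$.

For $s\in\{0,1\}^k$ let $Z_s(x_1,\dots,x_k)$ be $\neg\exists y\bigwedge_t\phi(x_t,y)^{s_t}$, where $\phi^1=\phi$ and $\phi^0=\neg\phi$. A tuple is {\em shattered} if it satisfies no $Z_s$. Let $\sh_k(\phi)$ be the $P$-probability that $(x_1,\dots,x_k)$ is shattered.
\end{Definition}

\begin{Lemma}
$\Delta_n^\phi\to e^+(\phi)$ in probability. Hence the largest absolute difference between the frequencies in the two halves tends in probability to $\disc(\phi)$.
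\end{Lemma}
\begin{proof}
We use subadditivity, as in \cite{Steele}. Fix $m$ and cut each half into $\lfloor n/m\rfloor$ blocks of length $m$ and a remainder. Let $\Delta_{m,t}$ be $\Delta^\phi_m$ evaluated on the $t$-th blocks of the two halves. These are independent and distributed like $\Delta_m^\phi$, and $n\Delta_n^\phi\leq m\sum_t\Delta_{m,t}+m$. By the law of large numbers, $P(\Delta_n^\phi>e^+(\phi)+\epsilon)\to0$ for each $\epsilon>0$. Since $|\Delta_n^\phi|\leq1$ and $\E\Delta_n^\phi\geq e^+(\phi)$, the lemma follows.
\end{proof}

\section{Discrepancy, asymmetry and shattering}

By Lemma 2.1, the following theorem applies to $\mu^{(\omega)}|A$ for every Borel definable $\mu$ in every theory.

\begin{Theorem}
Let $P$ be indiscernible and dissociated over $A$, with asymmetry $\alpha$. Let $\phi(x,y)$ be a formula over $A$ with $e=\disc(\phi)>0$. Then for all $k\geq1$,
\[
\sh_k(\phi)\geq e^k\kappa_k(\alpha/e^2).
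\]
\end{Theorem}

We will find a set of sample points, of density at least $e$, at which $\phi$ can take either truth value. We then define a graph on the sample, with non-edge density $\alpha$, whose cliques can be permuted. Every clique inside the set will turn out to be shattered.

\begin{proof}
Replacing $\phi$ by $\neg\phi$ if necessary, assume $e=e^+(\phi)$. Let $I=I_1+I_2+I_3+I_4$ be the ordered sum of four copies of $\Q$. We first find a measure $\lambda$ over $A$ in the variables $(x_i)_{i\in I},y$ such that:
\begin{itemize}
\item[(1)] its restriction to the $x_i$ is $P$;
\item[(2)] it is invariant under order preserving changes of indices within $I_1+I_2$, and within $I_3+I_4$;
\item[(3)] $\lambda(\phi(x_i,y))-\lambda(\phi(x_j,y))\geq e$ for $i\in I_2$ and $j\in I_3$.
\end{itemize}
For each $n$, extend $P$ on $x_1,\dots,x_{2n}$ to a measure $\lambda_n$ concentrating on the formula which says that $y$ attains the maximum in $\Delta_n^\phi$. Let $r$ and $r'$ be the averages of $\lambda_n(\phi(x_i,y))$ over the first and second halves. Then $r-r'\geq e$. For $0<\epsilon<1$, at least $\epsilon n/2$ indices in the first half have value at least $r-\epsilon$, and at least $\epsilon n/2$ in the second half have value at most $r'+\epsilon$. Apply the product Ramsey theorem to these two sets, for large $n$. It shows that any finite part of (1)--(3) can be satisfied to within $2\epsilon$. Compactness of the space of measures gives $\lambda$.

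All probabilities now refer to $\lambda$. Call the variables indexed in $I_1\cup I_4$ {\em anchors}, and the indices in $I_2\cup I_3$ {\em middle}. Let $\zeta$ be the type over $A$ of $y$ together with the anchors. For a finite set $J$ of middle indices, let $\xi_J$ be the type of $x_J$ together with the anchors. The pair $(\zeta,\xi_J)$ is considered with the product $\sigma$-algebra.

\vspace{2mm}\noindent
{\em Claim 1.} Let $D(J)$ be a bounded measurable function of $y$, the anchors and $x_J$.
\newline
(a) Its averages over pairwise disjoint copies of $J$, with respect to $I_2,I_3$, converge to $\E(D(J)|\zeta)$.
\newline
(b) If $D$ does not involve $y$, then $\E(D(J)|\zeta)$ is a function of the anchors, and is the same for all middle $J$ of the given size.
\newline
(c) The law of $(\zeta,\xi_J)$ depends only on $|J|$.

\noindent{\em Proof.} By approximation in $L^2$ we may assume that $D$ is a formula. Let $U_1$ be the part of $I_1+I_2$ above the indices from $I_1$ occurring in $D$. Let $U_2$ be the part of $I_3+I_4$ below those from $I_4$. Let $\bar D$ be the limit given by Lemma 2.2(ii). Using copies inside $I_1\cup I_4$, we see that $\bar D$ is a function of $\zeta$. Using middle copies and (2), we see that $\E[DV]=\E[\bar DV]$ for each bounded function $V$ of $\zeta$. This gives (a).

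If $y$ does not occur, the lemma also applies to $P$ and the single interval $U_1\cup U_2$, with the same limit. This gives (b). Finally (c) follows from (b) and $\E[VD]=\E[V\,\E(D|\zeta)]$. The claim is proved.

\vspace{2mm}
By (2) there are measurable functions $f,g$ with values in $[0,1]$ such that $\E(\phi(x_i,y)|\zeta,\xi_i)$ equals $f(\zeta,\xi_i)$ for $i\in I_2$, and $g(\zeta,\xi_i)$ for $i\in I_3$. For {\em every} middle $i$, put $f_i=f(\zeta,\xi_i)$ and $g_i=g(\zeta,\xi_i)$. Let $H_i$ be the event $f_i>g_i$.

\vspace{2mm}\noindent
{\em Claim 2.} $\lambda(H_i|\zeta)\geq e$ almost surely.

\noindent{\em Proof.} Let $h=\E(f_i-g_i|\zeta)$. By Claim 1, $h$ is the $L^2$ limit of the frequency of $\phi(x,y)$ on $n$ indices from $I_2$ minus its frequency on $n$ indices from $I_3$. This difference is at most $\Delta_n^\phi$, so $h\leq e$ by Lemma 2.4. By (3), $\E h\geq e$. Thus $h=e$ almost surely. As $f_i-g_i\leq 1_{H_i}$, the claim follows.

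\vspace{2mm}\noindent
{\em Claim 3.} Let $Z(x_J)$ be a formula over $A$, with $J$ middle. For $i\in J$ let $u_i$ be $\phi(x_i,y)$ or its negation, and let $\bar u_i=\E(u_i|\zeta,\xi_i)$. Then
\[
\E\Big[Z\prod_{i\in J}u_i\Big]=\E\Big[Z\prod_{i\in J}\bar u_i\Big].
\]
{\em Proof.} We replace one factor at a time. So fix $i\in J$ and put $v_i=u_i-\bar u_i$. We must show that $\E[Zv_iW]=0$ for any bounded function $W$ of $y$, the anchors and $x_{J\setminus\{i\}}$.

Let $j$ range over a small interval around $i$, within $I_2$ or within $I_3$, and write $Z_j,v_j$ for the results of replacing $i$ by $j$. By (2), $Zv_i$ can be replaced by the average of $Z_jv_j$ over $n$ values of $j$. By Cauchy--Schwarz, letting $n\to\infty$, it is enough to prove
\[
\E[Z_jZ_{j'}v_jv_{j'}]=0\qquad(j<j').
\]
Regard $Y=Z_jZ_{j'}$ as a function of $x_{J\setminus\{i\}}$, with $x_j,x_{j'}$ fixed. It does not involve $y$. Apply Lemma 2.2(ii) to $P$, with $U_1$ the indices below $j$ and $U_2$ those above $j'$, to get a limit $\bar Y$. We compute $\bar Y$ in two ways.

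First use copies of $J\setminus\{i\}$ in which each index stays in its own $I_p$. By (2) we obtain $\E[Yv_jv_{j'}]=\E[\bar Yv_jv_{j'}]$. Next use copies in which the indices below $j$ move into $I_1$ and those above $j'$ move into $I_4$. For such a copy $Y$ becomes $Z_j^*Z_{j'}^*$, where $Z_j^*$ is a function of $\xi_j$. Now $\E(Z_j^*v_j|\zeta)=0$ by the definition of $v_j$. So Lemma 2.2(ii) and Claim 1(a) give $\E[Z_j^*v_j\,Z_{j'}^*v_{j'}]=0$. Averaging over these copies, $\E[\bar Yv_jv_{j'}]=0$, as required.

\vspace{2mm}\noindent
{\em Claim 4.} Let $J$ be a set of $k$ middle indices and $s=(1,\dots,1,0,\dots,0)$. Then $Z_s(x_J)\cap\bigcap_{i\in J}H_i$ is null.

\noindent{\em Proof.} By Claim 1(c) we may assume that the indices where $s$ is $1$ lie in $I_2$, and the others in $I_3$. Take $u_i=\phi(x_i,y)$ for the former and $u_i=\neg\phi(x_i,y)$ for the latter. Then $Z_s\prod u_i$ is identically zero. By Claim 3,
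\[
\E\Big[Z_s\prod_{i\in J\cap I_2}f_i\prod_{i\in J\cap I_3}(1-g_i)\Big]=0.
\]
On $H_i$ both $f_i$ and $1-g_i$ are positive, so the claim follows.

\vspace{2mm}
By the definition of $\alpha$ there is a measurable condition $\Gamma(x,x')$, also involving the anchors, such that for middle $i<j$,
\[
P(\Gamma(x_i,x_j))=\alpha,\qquad P(\Gamma(x_j,x_i))=0.
\]
Say that distinct middle indices $i,j$ are {\em adjacent} if neither $\Gamma(x_i,x_j)$ nor $\Gamma(x_j,x_i)$ holds.

\vspace{2mm}\noindent
{\em Claim 5.} (a) $\lambda(\Gamma(x_i,x_j)|\zeta)=\alpha$ almost surely, for middle $i<j$.
\newline
(b) Let $i<j$ be consecutive in $J$, and let $\sigma$ exchange $x_i$ and $x_j$. If $X$ is a null set of values of $(\zeta,\xi_J)$, then so is $X^\sigma\setminus\Gamma(x_i,x_j)$.

\noindent{\em Proof.} (a) Split the anchors into two families, each infinite on both sides. For $t=1,2$ choose $\Gamma_t$ like $\Gamma$, using only the $t$-th family. The union $\Gamma\cup\Gamma_t$ is null for the exchanged measure, so it has $P$-measure at most $\alpha$. Hence $\Gamma(x_i,x_j)$ and $\Gamma_t(x_i,x_j)$ agree almost surely. By Claim 1, $\lambda(\Gamma(x_i,x_j)|\zeta)$ is therefore a limit of averages of $\Gamma_t$ over disjoint middle pairs. Use disjoint sets of middle indices for $t=1$ and $t=2$. The two limits then depend on disjoint sets of variables, and so are independent. A random variable independent of itself is constant, and here the constant is $\alpha$.

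(b) Let $P_J$ be the law of $\xi_J$. Then $\sing(P_J,P_J^\sigma)=\alpha$, and this is attained by $\Gamma(x_i,x_j)$. So the restriction of $P_J$ to the complement of this set has a density $\rho$ with respect to $P_J^\sigma$. Let $m$ be the law of $(\zeta,\xi_J)$. For a measurable set $V$ of values of $\zeta$, let $\bar V$ be its conditional probability given the anchors. By Claim 1(b), $\zeta$ and $\xi_J$ are independent given the anchors. Hence for each measurable set $D$ of values of $\xi_J$,
\[
m\big(V\times(D\setminus\Gamma)\big)=\int_{D\setminus\Gamma}\bar V\,dP_J=\int_D\bar V\rho\,dP_J^\sigma=\int_{V\times D}\rho\,dm^\sigma .
\]
Thus $m$ is absolutely continuous with respect to $m^\sigma$ off $\Gamma(x_i,x_j)$. Since $X^\sigma$ is $m^\sigma$-null, the claim is proved.

\vspace{2mm}
Let $|J|=k$, and let $C$ be the event that $J$ is a clique and $H_i$ holds for all $i\in J$. As a set of values of $(\zeta,\xi_J)$, it is invariant under permutations of $x_J$. By Claim 4, $C\cap Z_s$ is null when $s$ is non-increasing. By Claim 5(b), nullity of $C\cap Z_s$ is preserved when two consecutive entries of $s$ are exchanged. So it holds for all $s$. That is, $x_J$ is almost surely shattered on $C$.

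It remains to count. Take $n$ indices in $I_2$, and fix $0<e'<e$ and $\alpha'>\alpha$. By Claims 1 and 2, with probability tending to $1$ at least $e'n$ of these indices satisfy $H_i$. By Claim 5(a) and Lemma 2.2(ii), the events $\Gamma(x_i,x_j)$ for disjoint pairs are uncorrelated. So by Chebyshev's inequality, with probability tending to $1$ there are at most $\alpha'n^2$ non-edges.

When both events occur, apply Fact 1.3 to $\lfloor e'n\rfloor$ indices satisfying $H_i$. We obtain at least $(e'^k\kappa_k(\alpha'/e'^2)-o(1))n^k$ ordered $k$-cliques, and almost surely all are shattered. The expected number of shattered ordered $k$-tuples is at most $n^k\sh_k(\phi)$. Hence $\sh_k(\phi)\geq e'^k\kappa_k(\alpha'/e'^2)$. Let $e'\to e$ and $\alpha'\to\alpha$.
\end{proof}

\begin{Corollary}
(i) If $\phi$ has VC dimension $d$, then $\disc(\phi)\leq\sqrt{d\alpha}$.
\newline
(ii) If $\alpha=0$, then $\disc(\phi)\leq\inf_k\sh_k(\phi)^{1/k}$ for every $\phi$.
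\end{Corollary}
\begin{proof}
For (i), take $k=d+1$, so that $\sh_k(\phi)=0$. For (ii), use $\kappa_k(0)=1$.
\end{proof}

The bound in Theorem 3.1 does not change with $\alpha$ once $\alpha\geq e^2$. Up to that point it is attained everywhere.

\begin{Proposition}
Let $0<e\leq1$ and $0\leq a\leq e^2$. There are a theory $T$, a definable measure $\mu$ and a formula $\phi$ such that $\disc(\phi)=e$, $\alpha(\mu)=\alpha^*(\mu)=a$, and $\sh_k(\phi)=e^k\kappa_k(a/e^2)$ for all $k$. If $a>0$, then $T$ can be taken to have $NIP$.
\end{Proposition}
\begin{proof}
Suppose $a>0$, and let $w_1,\dots,w_l$ be the nonzero weights defining $\kappa_k(a/e^2)$. Take the disjoint union of named dense linear orders $X_1,\dots,X_l$ without endpoints and one further point $c$. Points in different parts are incomparable. This theory has quantifier elimination and $NIP$. Let $p_i$ be the type at $+\infty$ in $X_i$, and put
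\[
\mu=(1-e)\,tp(c/\bar M)+e\sum_iw_ip_i,\qquad \phi(x;y_1,\dots,y_l)=\bigvee_i x<y_i .
\]
A Morley sample is increasing within each $X_i$. So an instance of $\phi$ can contain all points of the first half other than $c$, and no points of the second half. No instance contains $c$, so $\disc(\phi)=e$.

Exchanging two neighbouring variables has no effect unless they lie in the same $X_i$, in which case it reverses their order. Thus $\alpha(\mu)$, $\alpha^*(\mu)$ and the corresponding total variation distances all equal $e^2\sum w_i^2=a$. A tuple is shattered exactly when its entries lie in distinct orders $X_i$. This has probability $e^k\kappa_k(a/e^2)$.

For $a=0$ take the random bipartite graph, with edge relation $\phi$ and an extra isolated point $c$. Let $p$ be the type of a new left vertex adjacent to nothing in $\bar M$, and let $\mu=(1-e)\,tp(c/\bar M)+ep$. Then $\mu$ commutes with itself, $\disc(\phi)=e$ and $\sh_k(\phi)=e^k$.
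\end{proof}

When $a=e^2/d$, the formula in this example has VC dimension $d$, and equality holds in Corollary 3.2(i).

\section{Samples of a given size}

In this section $\mu$ is associative. By the monotone class theorem, the identity $\mu^{(m+n)}=\mu^{(m)}\otimes\mu^{(n)}$ can be used to integrate measurable sets as well as formulas.

\begin{Lemma}
Let $\epsilon>0$. There are $K\geq1$ and a symmetric measurable relation $G(x,x')$ over a small model such that $\mu^{(2)}(\neg G)\leq\alpha^*(\mu)+\epsilon$ and the following holds. If $\sigma$ exchanges $x_i$ and $x_{i+1}$, and $D(x_1,\dots,x_n)$ is a measurable set over $\bar M$ contained in $G(x_i,x_{i+1})$, then $\mu^{(n)}(D)\leq K\mu^{(n)}(D^\sigma)$.

Consequently $\alpha(\mu)\leq\alpha^*(\mu)$.
\end{Lemma}
\begin{proof}
Let $\nu=\mu^{(2)}$ and $r=d\nu/d(\nu+\nu^\sigma)$. We can choose $r$ measurable with $r\circ\sigma=1-r$, and then $r$ is over a small model. Put $G=\{1/(K+1)\leq r\leq K/(K+1)\}$. As $K\to\infty$, $\nu(\neg G)$ tends to $\nu(r=1)=\alpha^*(\mu)$. Fix a large $K$.

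The required inequality holds for $n=2$. Integrating over the earlier variables, using $\mu^{(i+1)}=\mu^{(2)}\otimes\mu^{(i-1)}$, gives it for $n=i+1$. By regularity it then holds for nonnegative Borel functions vanishing off $G(x_i,x_{i+1})$. Integrating out the later variables turns $D$ into such a function, which gives the general case.

Finally, for any formula $\psi$ we get $\mu^{(n)}(\psi)\leq K\mu^{(n)}(\psi^\sigma)+\alpha^*(\mu)+\epsilon$. This proves the last assertion.
\end{proof}

For $\bar a=(a_1,\dots,a_n)$ put
\[
\err_n(\bar a)=\sup_{b\in\bar M}|Fr(\phi(x,b);\bar a)-\mu(\phi(x,b))|.
\]
Let $\E^*\err_n$ be the infimum of the $\mu^{(n)}$-integrals of Borel functions, over small sets, which majorize $\err_n$. For definable $\mu$ this is the ordinary expectation.

\begin{Theorem}
There is an absolute constant $C$ such that the following holds in any theory. If $\mu$ is associative and $\phi(x,y)$ has VC dimension at most $d$, where $d\geq1$, then for all $n$,
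\[
\E^*\err_n\leq\sqrt{d\,\alpha^*(\mu)}+C\sqrt{d/n}.
\]
\end{Theorem}
\begin{proof}
We may assume $n\geq d$. Put $k=d+1$. Fix $\epsilon>0$, and take $K,G$ from Lemma 4.1. By Fact 1.4 there are parameters $b_j$, $j<\omega$, such that the $\phi(x,b_j)$ are $L^1(\mu)$-dense among all instances of $\phi$. We work over a small model $M\supseteq A$ containing these and the parameters of $\phi$ and $G$.

Let $\mathcal Q_m$ be the partition generated by $\phi(x,b_0),\dots,\phi(x,b_m)$. We ignore null cells. For $a$ in a cell $Q$, put
\[
h_b(a)=\mu(\phi(x,b)\cap Q)/\mu(Q).
\]
Every $h_b$ is a uniform limit of functions $h_{b_j}$. Fix $0<\eta<1/k$. Say that $b$ {\em splits} $a$ if $\eta<h_b(a)<1-\eta$. Say that $b$ {\em reverses} $a$ if $|\phi(a,b)-h_b(a)|\geq1-\eta$. If neither holds, then $|\phi(a,b)-h_b(a)|\leq\eta$. So $|Fr(\phi(x,b);\bar a)-\mu(\phi(x,b))|$ is at most
\[
\Big|\frac1n\sum_ih_b(a_i)-\mu(\phi(x,b))\Big|+\eta+\frac{|\{i: b\text{ splits or reverses }a_i\}|}{n}.\tag{$*$}
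\]

The cells of $a_1,\dots,a_n$ are distributed like those of independent points $p_1,\dots,p_n$ of $(S_x(M),\mu)$. Given the cells, the conditional expectation of $Fr(\phi(x,b_j);\bar p)$ is $\frac1n\sum_i h_{b_j}(p_i)$. By Jensen's inequality and Fact 1.4, the supremum over $b$ of the first term of $(*)$ has expectation at most $C_0\sqrt{d/n}$.

\vspace{2mm}\noindent
{\em Claim 1.} As $m\to\infty$, the probability that a single $b$ splits all of $x_1,\dots,x_k$ tends to $0$.

\noindent{\em Proof.} The event depends only on the cells, so we may use independent points $p_1,\dots,p_k$. For $s\in\{0,1\}^k$ let $O_s$ be the set of tuples on which some $\phi(x,b_j)$ has pattern $s$. Since $k>d$, we have $\bigcap_sO_s=\emptyset$. By martingale convergence, the conditional probability of $O_s$ given the cells tends almost surely to $1_{O_s}$. So almost surely one of these conditional probabilities tends to $0$. But if some $b$ splits all $k$ points then so does some $b_j$, and then all the conditional probabilities are at least $\eta^k$. This proves the claim.

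\vspace{2mm}\noindent
{\em Claim 2.} The $G$-cliques $(x_1,\dots,x_k)$ all of whose entries are reversed by a single $b$ lie in a Borel set of $\mu^{(k)}$-measure at most
\[
\gamma(\eta)=2^k\big(2^kkK^{2k^2}\eta\big)^{2^{-k}}.
\]
This bound does not depend on $m$.

\noindent{\em Proof.} Fix cells $Q_1,\dots,Q_k$ and a pattern $s$. In this proof every variable with subscript $t$ is conditioned to lie in $Q_t$. Disjoint sets of variables are independent, so these conditioned Morley powers are compatible with omitting variables. For $u\subseteq\{1,\dots,k\}$ let $s^u$ be $s$ with the entries in $u$ changed.

Let $X$ be the set of $G$-cliques $\bar a\in\prod Q_t$ with the following property, for every $u$. If $(z_t)_{t\in u}$ is drawn over $M\bar a$ from the conditioned $\mu^{(|u|)}$, and $a_t$ is replaced by $z_t$ for $t\in u$, then $Z_{s^u}$ holds of the new tuple with probability at most $k\eta$. The set $X$ is Borel, since the powers of $\mu$ are Borel definable.

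Suppose $b$ reverses every entry of a clique $\bar a\in\prod Q_t$, and $\phi(x,b)$ has pattern $s$ on $\bar a$. Each $z_t$ satisfies $\phi(z_t,b)^{s_t}$ with probability at most $\eta$, so $\bar a\in X$. Let $\rho$ be the conditioned measure of $X$. It suffices to prove
\[
\rho^{2^k}\leq2^kkK^{2k^2}\eta,
\]
since we can then sum over $s$ and average over the cells. Changing $X$ by a null set, assume it is a measurable set of cliques.

Take a conditioned Morley sample in the order
\[
x_1^0,\ x_1^1,\ x_2^0,\ x_2^1,\ \dots,\ x_k^0,\ x_k^1 .
\]
Let $B$ be the event that all $2^k$ transversals $(x_1^{l_1},\dots,x_k^{l_k})$ lie in $X$. Then $B$ has probability at least $\rho^{2^k}$, by the usual argument for complete partite hypergraphs \cite{Erdos}. In detail, let $F$ be a bounded function of $x_t$ and variables with other subscripts. We can replace $x_t$ by arbitrarily many consecutive copies, and the variance of the average of $F$ over them is nonnegative. Hence $\E[F(x_t^0)F(x_t^1)]\geq(\E F)^2$. Apply this for $t=1,\dots,k$ in turn.

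Now fix $u$, and consider $B\cap Z_{s^u}(x_1^1,\dots,x_k^1)$. Move the variables $x_t^1$, $t\in u$, to the end of the sample, keeping their relative order. This takes at most $2k^2$ exchanges of neighbours. Each exchange involves two variables with different subscripts, and these are $G$-related on $B$. By Lemma 4.1, the probability of our event in the original order is at most $K^{2k^2}$ times its probability in the new order.

On $B$, the tuple formed by the $x_t^0$ for $t\in u$ and the $x_t^1$ for $t\notin u$ lies in $X$. In the new order, associativity says that $(x_t^1)_{t\in u}$ is drawn over this tuple from the conditioned $\mu^{(|u|)}$. So the new probability is at most $k\eta$, by the definition of $X$.

No $k$-tuple is shattered, so $Z_{s^u}(x_1^1,\dots,x_k^1)$ always holds for some $u$. Summing over $u$ proves the claim.

\vspace{2mm}
By the claims, there is a Borel set of samples, of measure at most $n^k\gamma(\eta)+o(1)$ as $m\to\infty$, outside which the following holds for every $b$. At most $d$ indices are split, and the reversed indices contain no $G$-clique of size $d+1$. Let $N$ be the number of non-edges of $G$ on the whole sample. By Tur\'an's theorem, at most $\sqrt{dN}$ indices are reversed. Since $\E N\leq n+(\alpha^*(\mu)+\epsilon)n^2$, the bound $(*)$ gives
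\[
\E^*\err_n\leq C_0\sqrt{\frac dn}+\eta+\frac dn+\sqrt{d\Big(\alpha^*(\mu)+\epsilon+\frac1n\Big)}+n^k\gamma(\eta)+o(1).
\]
Let $m\to\infty$, then $\eta\to0$, then $\epsilon\to0$. The theorem follows with $C=C_0+2$.
\end{proof}

\begin{Remark}
The coefficient of the first term cannot be lowered. In Proposition 3.3 with $a=e^2/d$, every instance of $\phi$ has measure $0$, and one instance contains all sample points other than $c$. So $\E\,\err_n=e=\sqrt{d\alpha^*(\mu)}$ for every $n$.

The second term is needed even when $\alpha^*(\mu)=0$. For the uniform measure on $d\geq2$ shattered points, $\err_n$ is the total variation distance from the empirical measure, whose expectation has order $\sqrt{d/n}$ for $n\geq d$. We have not tried to optimize $C$.
\end{Remark}

\section{Approximate generic stability}

We return to the conditions listed in the introduction. Parts (a)--(d) below correspond to (iii), (i), (iv) and (vi).

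\begin{Theorem}
Let $\mu$ be associative, let $\phi(x,y)$ be a formula over $A$ of VC dimension $d$, and let $r>\sqrt{d\alpha(\mu)}$.
\newline
(a) There are Borel sets $\Theta_n$ over $A$ such that $\mu^{(n)}(\Theta_n)\to1$ and, for large $n$, $\err_n\leq r$ on $\Theta_n$.
\newline
(b) The function $b\mapsto\mu(\phi(x,b))$ is uniformly within $r$ of a definable function. Every instance of $\phi$ of measure greater than $r$ has a solution in every model containing $A$.
\newline
(c) $|(\mu_x\otimes\lambda_y)(\phi)-(\lambda_y\otimes\mu_x)(\phi)|\leq r$ for every Borel definable $\lambda$.
\newline
(d) Let $M_0\supseteq A$ be $(|A|+|T|)^+$-saturated, and let $X$ be Borel over $A$. If $\mu(X\cap\phi(x,b))>r$, then $X\cap\phi(x,b)$ has a point in $M_0$.

Moreover (a), (b) and (c) hold for an arbitrary formula $\phi$ over $A$ and any $r>\disc(\phi)$.
\end{Theorem}
\begin{proof}
By Corollary 3.2(i), for (a)--(c) we may simply assume $r>r'>\disc(\phi)$.

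(a) Let $W_n(\bar x,\bar x')$ say that the frequencies of each instance of $\phi$ in the $n$-tuples $\bar x$ and $\bar x'$ differ by at most $r'$. Put
\[
\Theta_n=\{\bar a:\mu^{(n)}(W_n(\bar a,\bar x'))\geq1/2\}.
\]
By Lemma 2.4 and associativity, $\Theta_n$ is Borel and its measure tends to $1$. By Chebyshev's inequality, for large $n$ and all $b$, the frequency $Fr(\phi(x,b);\bar x')$ is within $r-r'$ of $\mu(\phi(x,b))$ with probability greater than $1/2$. For $\bar a\in\Theta_n$ some $\bar x'$ therefore satisfies both conditions. So $\err_n(\bar a)\leq r$.

(b) For the first assertion use $Fr(\phi(x,b);\bar a)$ with $\bar a\in\Theta_n$. For the second, given $M\supseteq A$ and $b$, choose $\bar a\in\Theta_n$ with $tp(\bar a/Mb)$ finitely satisfiable in $M$. If $\mu(\phi(x,b))>r$, then some $a_i$ satisfies $\phi(x,b)$. Hence so does a point of $M$.

(c) Start with $\mu^{(n)}$, adjoin $y$ by a Morley product with $\lambda$, and then adjoin $x_{n+1},\dots,x_{2n}$ by successive products with $\mu$. The restriction to the $x_i$ is $\mu^{(2n)}$. The restriction to $(x_i,y)$ is $\lambda\otimes\mu$ for $i\leq n$, and $\mu\otimes\lambda$ for $i>n$. So the difference in (c) is at most $\max(\E\Delta_n^\phi,\E\Delta_n^{\neg\phi})$, which tends to $\disc(\phi)$.

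(d) Choose $r'$ with $r>r'>\sqrt{d\alpha(\mu)}$, and put $\eta=(r-r')/3$. Choose a formula $\theta(x)$ over $A$ with $\mu(X\triangle\theta)<\eta$. The formula $\theta(x)\wedge\phi(x,y)$ has VC dimension at most $d$. By (a) and the law of large numbers, some $\bar a$ has error at most $r'$ for $\theta\wedge\phi$ and satisfies $Fr(X\triangle\theta;\bar a)<2\eta$. These properties depend only on $tp(\bar a/A)$, so we can take $\bar a$ in $M_0$. If $\mu(X\cap\phi(x,b))>r$, then
\[
Fr(X\cap\phi(x,b);\bar a)>r-r'-3\eta=0. \qedhere
\]
\end{proof}

\begin{Remark}
Suppose $\mu$ is associative and $\disc(\phi)=0$ for every $\phi$ over $A$. By (b), each function $\mu(\phi(x,b))$ is $A$-invariant and a uniform limit of definable functions. So $\mu$ is definable over $A$. Then $\err_n$ is continuous, and by regularity the sets in (a) can be replaced by formulas. Thus $\mu$ is $fim$.

If $T$ has $NIP$, either of (ii) and (v) gives $\alpha(\mu)=0$, and every $r>0$ is allowed in Theorem 5.1. This recovers the implications from (ii) and (v) to the remaining conditions of \cite[Theorem 3.2]{HPS}.
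\end{Remark}

\end{document}
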